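\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\diver}{\operatorname{div}}
\newcommand{\AVF}{\operatorname{AVF}}
\newcommand{\IVF}{\operatorname{IVF}}
\newcommand{\LieAO}{\operatorname{Lie}_{\rm alg}^\omega}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sgoth}{\mathfrak{s}}
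\newcommand{\dd}{{\rm d}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Volume Density Property for Arbitrary Volume Forms]
{On Algebraic Volume Density Property for Arbitrary Volume Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional affine homogeneous space of a linear algebraic group, different from a torus, and let $\omega$ be any algebraic volume form on $X$, invariant or not. We prove that the Lie algebra generated by complete algebraic vector fields of $\omega$-divergence zero has codimension at most one among all algebraic fields of $\omega$-divergence zero. The codimension is zero, i.e. the algebraic volume density property holds, whenever the class of $\omega$ spans $H^n(X,\C)$. For $n\leq 3$ this condition is also necessary. In particular the bound one is attained, by every non-invariant form on $(SL_2/\C^*)\times\C^*$.
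\end{abstract}
\maketitle

\section{Introduction}

The Anders\'en--Lempert theory grew out of the discovery \cite{A}, \cite{AL} that every holomorphic vector field on $\C^n$, $n\geq2$, is a limit of Lie combinations of complete fields, and that the same is true within the class of divergence-free fields. Varolin \cite{V1} turned these two facts into the density property and the volume density property of a Stein manifold. On an affine variety the latter follows from an algebraic condition (see \cite{KK1}).

\begin{definition}
Let $\omega$ be an algebraic volume form on a smooth affine variety $X$ over $\C$. Denote by $\AVF(X)$ the space of algebraic vector fields, by $\AVF_\omega(X)$ the subspace of fields of $\omega$-divergence zero, and by $\LieAO(X)$ the Lie algebra generated by the set $\IVF_\omega(X)$ of complete fields in $\AVF_\omega(X)$. The algebraic volume density property (AVDP) is the equality $\LieAO(X)=\AVF_\omega(X)$.
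\end{definition}

Kaliman and Kutzschebauch proved AVDP for linear algebraic groups $G$ in \cite{KK1}, for homogeneous spaces $G/R$ with $R$ reductive in \cite{KK2}, and for all affine homogeneous spaces $G/H$ in \cite{KK3}. The last result, which is the strongest one known to us, assumes that $\omega$ is $G$-invariant. The main theorem of \cite{KK2} assumes invariance along the toric factor of $X$. This is a real restriction once $X$ has nonconstant invertible functions. It excludes the Lebesgue form on $GL_l$, and it excludes every volume form on the complement of the quadratic cone in $\C^3$.

For tori the restriction cannot be removed. Anders\'en \cite{A2} showed that every complete algebraic field on $(\C^*)^n$ preserves the invariant form, so that for a non-invariant $\omega$ and $n\geq2$ the codimension of $\LieAO(X)$ is infinite.

In this paper we drop the invariance assumption for all other affine homogeneous spaces. For every $\omega$ we show that $\LieAO(X)$ contains each field $\xi$ for which $\iota_\xi\omega$ is exact, and that
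$$\dim \AVF_\omega(X)/\LieAO(X)\ \leq\ \dim H^n(X,\C)/\C[\omega]\ \leq\ 1,$$
where $n=\dim X$ (Theorem \ref{main}). The middle term is computed explicitly and it vanishes for invariant forms. The multi-volume forms of \cite{KK2} are covered too. Thus we recover the AVDP theorems for homogeneous spaces from \cite{KK2} and \cite{KK3}, and the proof does not use them.

It is natural to expect now that AVDP always holds when $X$ is not a torus. We show that this is false, and hence that our bound is optimal. On $(SL_2/\C^*)\times\C^*$ with any non-invariant form the codimension is exactly one (Theorem \ref{threefold}). It follows that for $n\leq3$ AVDP holds if and only if $[\omega]$ spans $H^n(X,\C)$. For $n\geq 4$ the necessity of this condition is left open.

The positive result starts from the idea of \cite{KK2}, which is to look for a $\C[X]$-module among the primitives of the forms $\iota_\xi\omega$, $\xi\in\LieAO(X)$. Instead of a semi-compatible pair we use the kernels of many fields, adjoined one at a time. For the density property without a volume form, a passage from pairs to tuples was made in \cite{AFHKS}. In the negative result completeness is exploited through the lemma on the logarithmic derivative, as in \cite{A2}. This produces a family of open embeddings of a fixed surface into $SL_2/\C^*$, which we control by the Hodge index theorem.

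The plan of the paper is the following. Section \ref{prel} fixes notation and Section \ref{crit} contains the criterion that we need. Sections \ref{exact} and \ref{condB} treat exact fields and cohomology classes on homogeneous spaces, and Section \ref{mainsec} contains the main theorem. Sections \ref{quadric} and \ref{sharp} are devoted to its sharpness.

\section{Preliminaries}\label{prel}

\begin{notation}\label{not1}
Throughout, $X$ is a smooth irreducible affine variety of dimension $n$ and $A=\C[X]$. We allow $\omega$ to be a {\em multi-volume form}, that is, an $N$-th root of a nowhere vanishing algebraic section of $K_X^{\otimes N}$. Volume forms correspond to $N=1$. The branches of $\omega$ differ by constant factors, so the divergence and AVDP keep their meaning.

Put $\cV_k=\Lambda^k_A\AVF(X)$ and define $\partial:\cV_k\to\cV_{k-1}$ by $\iota_{\partial\pi}\omega=\dd\iota_\pi\omega$, where $\iota_{\xi\wedge\eta}=\iota_\xi\iota_\eta$. On $\cV_1$ this operator is $\diver_\omega$. Fields in $\partial\cV_2$ are called {\em exact} (see \cite{Do} for their relation to commutators). Let $\cH_k$ be the homology of the complex $(\cV_\bullet,\partial)$. Thus
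$$\cH_0=A/\diver_\omega\AVF(X),\qquad \cH_1=\AVF_\omega(X)/\partial\cV_2 .$$
We set
$$\epsilon(X,\omega)=\dim A/(\C+\diver_\omega\AVF(X)).$$

Let $\hat X\to X$ be a connected finite Galois \'etale covering on which $\omega$ is single-valued. The Galois group acts on $\omega$ by a character. By Grothendieck's theorem \cite{Gro} algebraic forms compute the cohomology of a smooth affine variety, so $\cH_k$ is the eigenspace of this character in $H^{n-k}(\hat X,\C)$. In particular, for a volume form one has $\epsilon(X,\omega)=\dim H^n(X,\C)/\C[\omega]$.
\end{notation}

For $\xi,\eta\in\AVF_\omega(X)$ one has $\iota_{[\xi,\eta]}\omega=\dd\iota_\xi\iota_\eta\omega$ (see \cite[Section 3]{KK2}). Hence for $g\in A$
\begin{equation}\label{bracket}
\partial(g\,\xi\wedge\eta)=g[\xi,\eta]+\xi(g)\eta-\eta(g)\xi .
\end{equation}

\begin{lemma}\label{P}
Let $\cP=\{\pi\in\cV_2\mid\partial\pi\in\LieAO(X)\}$.

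{\rm (1)} If $\xi,\eta\in\IVF_\omega(X)$, $a\in\Ker\xi$, and $b\in\Ker\eta$, then $ab\,\xi\wedge\eta\in\cP$.

{\rm (2)} The space $\cP$ is stable under the Lie derivatives $L_\zeta$ with $\zeta\in\LieAO(X)$, and under algebraic automorphisms that multiply $\omega$ by a constant.
\end{lemma}

\begin{proof}
The fields $a\xi$ and $b\eta$ lie in $\IVF_\omega(X)$, so (1) follows from \eqref{bracket}. The operations in (2) commute with $\partial$ and preserve $\LieAO(X)$.
\end{proof}

\begin{notation}\label{not2}
When $X=G/H$ is homogeneous we may and do assume that $G$ is connected. Write $G=M\ltimes\cR_u$, where $\cR_u$ is the unipotent radical and $M$ is reductive. Let $S$ be the commutator subgroup of $M$ and $Z$ be the connected center of $M$. Then $T=G/(S\cR_uH)$ is a torus, and the fibers of $X\to T$ are the orbits of $S\cR_u$. Since $Z$ maps onto $T$, we can choose fields $\tau_1,\dots,\tau_k$ on $X$ that generate the actions of $\C^*$-subgroups of $Z$ and project to a basis of the Lie algebra of $T$.

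The function $g^*\omega^N/\omega^N$ is invertible on $G\times X$. By Rosenlicht's theorem it is a product of functions on the factors, so it is a character of $G$. Therefore every field $\alpha$ coming from the Lie algebra of $G$ has constant divergence $\kappa(\alpha)$. This constant is zero for the fields coming from $S\cR_u$, and each $\kappa(\tau_i)$ is rational.
\end{notation}

We need the following structure result from \cite{Sn} (see also \cite[Section 4]{KK3}).

\begin{proposition}\label{snow}
An affine homogeneous space $X=G/H$ is $M$-equivariantly isomorphic to $M\times_LY$, where $L\subset M$ is reductive and $Y\times\C^s\simeq\C^{r+s}$ for some $r,s\geq0$. If $G$ is solvable, then $X\simeq\C^r\times(\C^*)^k$.
\end{proposition}

\section{The criterion}\label{crit}

\begin{definition}
A field $\zeta\in\IVF_\omega(X)$ is {\em admissible} if $\Ker\zeta\subset A$ has transcendence degree $n-1$.
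\end{definition}

\begin{notation}
Let $K=\C(X)$. For a subalgebra $B\subset A$ put $\cP_B=\{\pi\in\cV_2\mid B\pi\subset\cP\}$, and let $W_B$ be the $K$-span of $\cP_B$ in $K\otimes_A\cV_2$. Note that $W_B$ decreases when $B$ grows. For a $1$-form $\theta$ we write $\iota_\theta(\xi\wedge\eta)=\theta(\xi)\eta-\theta(\eta)\xi$.
\end{notation}

\begin{lemma}\label{enlarge}
Let $B\subset A$ be a subalgebra of transcendence degree $n$, let $\zeta$ be admissible, and let $B'$ be the algebra generated by $B$ and $\Ker\zeta$. Then $\zeta\wedge\iota_\theta W_B\subset W_{B'}$ for every rational $1$-form $\theta$ with $\theta(\zeta)=0$.
\end{lemma}

\begin{proof}
Such forms are spanned over $K$ by the differentials of elements of $\Ker\zeta$, so we can suppose that $\theta=\dd c$ with $c\in\Ker\zeta$. Choose a nontrivial relation $\sum_ib_ic^i=0$ of minimal degree with $b_i\in B$. Then $h=\sum_i ib_ic^{i-1}\neq0$. For $g\in\Ker\zeta$ and any bivector field $\pi$ one has
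$$L_{g\zeta}\pi=L_\zeta(g\pi)-\zeta\wedge\iota_{\dd g}\pi .$$
Hence for $\pi\in\cP_B$, $a\in\Ker\zeta$, and $b\in B$,
$$\sum_iL_{ac^i\zeta}(bb_i\pi)=-ab\,h\,\zeta\wedge\iota_{\dd c}\pi .$$
The left-hand side belongs to $\cP$ by Lemma \ref{P}. The products $ab$ span $B'$, so $h\,\zeta\wedge\iota_{\dd c}\pi\in\cP_{B'}$.
\end{proof}

\begin{proposition}\label{criterion}
Let $X=G/H$ and $n\geq3$. Suppose that admissible fields span the tangent space at some point and that their kernels generate the algebra $A$. Then $\LieAO(X)$ contains all exact fields.
\end{proposition}

\begin{proof}
Choose admissible $\zeta_1,\dots,\zeta_n$ that are independent over $K$, and let $\theta_1,\dots,\theta_n$ be the dual basis. The operators $\pi\mapsto\zeta_i\wedge\iota_{\theta_j}\pi$ with $i\neq j$ give the action on $\Lambda^2K^n$ of the elementary matrices, which generate $\mathfrak{sl}_n(K)$. This representation is irreducible.

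Suppose that $B$ has transcendence degree $n$ and $W_B\neq0$. By Lemma \ref{enlarge} the space $W_B$ is stable under these operators, so $W_B=\Lambda^2K^n$. For any admissible $\zeta$ the same lemma now gives $W_{B'}\neq0$, because for $n\geq3$ and $\theta\neq0$ the operator $\zeta\wedge\iota_\theta$ is not zero on $\Lambda^2K^n$.

Start with the algebra $B$ generated by $\Ker\zeta_1$ and $\Ker\zeta_2$. Its transcendence degree is $n$, and $\zeta_1\wedge\zeta_2\in\cP_B$ by Lemma \ref{P}. After adjoining finitely many kernels we reach $A$. Thus the $A$-submodule $\cP_A$ of $\cV_2$ has full rank. It is $G$-stable, so the support of $\cV_2/\cP_A$ is a proper closed $G$-invariant subset of $X$. This subset is empty and $\cP=\cV_2$.
\end{proof}

\section{Exact fields on homogeneous spaces}\label{exact}

When $\omega$ is not invariant, the fields $\tau_i$ need not be divergence-free. The next lemma corrects them by overshears.

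\begin{lemma}\label{correct}
Suppose that $S$ acts nontrivially on $X=G/H$. Then admissible fields span the tangent space at a general point.
\end{lemma}

\begin{proof}
The Lie algebra of $S\cR_u$ is spanned by nilpotent elements. The nonzero fields that they induce are locally nilpotent and divergence-free, hence admissible. They span the tangent spaces to the fibers of $X\to T$.

Fix $\tau=\tau_i$, put $\kappa=\kappa(\tau)$, and let $\delta\neq0$ be the field of a $\C_+$-subgroup of $S$. Then $[\tau,\delta]=0$. A suitable character of $T$ yields an invertible $z\in A$ with $\delta(z)=0$ and $\tau(z)=lz$, where $l\in\Z\setminus\{0\}$. For every eigenvector $g\in A$ of $\tau$, some product $g^pz^q$ with $p>0$ lies in $\Ker\tau$. So $A$ is algebraic over $(\Ker\tau)[z]$, and the locally nilpotent derivation $\delta$ is not zero on $\Ker\tau$. Choose $s\in\Ker\tau$ such that $b=\delta(s)\neq0$ and $\delta(b)=0$. Note that $\tau(b)=0$. Put
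$$\zeta=b\tau-\kappa s\delta .$$
Its divergence is $b\kappa-\kappa b=0$. The fields $b\tau$ and $s\delta$ commute. Both are complete, the second one because $\delta^2(s)=0$ (see \cite{V2}). Hence $\zeta$ is complete.

One has $A[b^{-1}]=(\Ker\delta)[b^{-1}][s]$, and on this ring $\zeta/b=\tau-\kappa s\,\partial/\partial s$ is diagonalizable with rational eigenvalues. As above, it follows that $A$ is algebraic over $(\Ker\zeta)[z]$. Thus $\zeta$ is admissible. It equals $b\tau_i$ modulo fields tangent to the fibers of $X\to T$, which proves the lemma.
\end{proof}

\begin{proposition}\label{allexact}
If $X=G/H$ is not isomorphic to a torus, then $\LieAO(X)$ contains all exact fields.
\end{proposition}

\begin{proof}
Suppose first that $S$ acts nontrivially, so that $n\geq2$. Let $\delta\neq0$ be the field of a positive root vector of $S$. Every rational $S$-module is spanned by translates of highest weight vectors, and highest weight vectors are annihilated by $\delta$. In particular, $A$ is spanned by the kernels of the conjugates of $\delta$. For $n\geq3$ we are done by Lemma \ref{correct} and Proposition \ref{criterion}.

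For $n=2$ it suffices to show that $\cP$ contains each $\pi\in\cV_2$ with $L_\delta\pi=0$. Put $\eta=\partial\pi$. Then $\iota_\delta\iota_\eta\omega=\delta(\iota_\pi\omega)=0$, so $\eta=h\delta$ with $h\in\C(X)$. Furthermore $\delta(h)=\diver_\omega\eta=0$. Therefore $\eta^j=h^j\delta^j$, i.e. $\eta$ is locally nilpotent, and $\pi\in\cP$.

Now let $S$ act trivially. Then the solvable group $Z\cR_u$ is transitive and $X\simeq\C^r\times(\C^*)^k$ with $r\geq1$. For $r\geq2$ replace $G$ by $(SL_r\ltimes\C^r)\times(\C^*)^k$ and apply the previous case.

For $r=1$ take coordinates $(y,z_1,\dots,z_k)$. Up to a constant factor $\omega=z^a\,\dd y\wedge\bigwedge_i\dd z_i/z_i$ with $Na\in\Z^k$. Put $\nu_0=\partial/\partial y$ and $\nu_i=z_i\,\partial/\partial z_i$. The fields $\nu_0$ and $\zeta_i=\nu_i-a_iy\nu_0$ lie in $\IVF_\omega(X)$. The kernel of $\zeta_i$ contains $y^Nz^{Na}$ and all $z_j^{\pm1}$ with $j\neq i$. By Lemma \ref{P}(1) the space $\cP$ contains
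$$y^{Np}z^b\,\nu_0\wedge\nu_i\quad{\rm and}\quad y^{Np}z^b\,\zeta_i\wedge\zeta_j\qquad(p\geq0,\ b\in\Z^k).$$
Applying powers of $L_{\nu_0}$ to the first family we get $A\,\nu_0\wedge\nu_i\subset\cP$. The second family then gives $y^{Np}z^b\,\nu_i\wedge\nu_j\in\cP$, and applying $L_{\nu_0}$ again we get $\cP=\cV_2$.
\end{proof}

\section{Condition (B) for homogeneous spaces}\label{condB}

Let $\cH_1^c\subset\cH_1$ be the span of the classes of fields from $\IVF_\omega(X)$. Condition (B) of \cite{KK2} amounts to the equality $\cH_1^c=\cH_1$. We estimate by how much it can fail for $X=G/H$.

\begin{proposition}\label{B1}
If $M$ is not transitive on $X$, then $\cH_0=0$ and $\cH_1^c=\cH_1$.
\end{proposition}

\begin{proof}
By Proposition \ref{snow} there is a bundle $X\to M/L$ with contractible fibers of dimension $r\geq1$. Hence the covering $\hat X$ from Notation \ref{not1} is induced by a covering $\hat W$ of $M/L$, and $\hat X\to\hat W$ is an equivariant map and a homotopy equivalence. The variety $\hat W$ is affine of dimension $n-r$. Thus $\cH_0=0$, and $\cH_1=0$ when $r\geq2$.

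Let $r=1$, so that the fibers are affine lines. Every class in $\cH_1$ is then represented by a field $\nu$ such that $\iota_\nu\omega$ is the pull-back of a top form on $\hat W$. Locally over the base, $\omega$ is the product of $\dd y$ and a form on the base, where $y$ is a fiber coordinate. Therefore $\nu$ is tangent to the fibers and constant on each of them, so it is complete.
\end{proof}

\begin{proposition}\label{B2}
Let $M$ be transitive on $X$, and let $J$ be the space of those $u\in A$ for which $u\omega$ is $M$-invariant. Then $\cH_0\simeq J$. One has $\epsilon(X,\omega)=1$ if $J$ contains a nonconstant function, and $\epsilon(X,\omega)=0$ otherwise. Furthermore, $\dim\cH_1/\cH_1^c\leq\epsilon(X,\omega)$.
\end{proposition}

\begin{proof}
We can suppose that $G=M$. By transitivity $\dim J\leq1$, and nonzero elements of $J$ are invertible.

Let the Lie algebra of $M$ act on $\cV_\bullet$ by the operators $L_\alpha+\kappa(\alpha)$, which correspond to the Lie derivatives of the forms $\iota_\pi\omega$. This action is completely reducible and commutes with $\partial$. By Cartan's formula it is trivial on homology. Hence $\cH_\bullet$ is the homology of the subcomplex of invariants, whose term of degree zero is $J$.

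Let $\sgoth\subset\AVF(X)$ be the image of the Lie algebra of $S$. The decomposition $\cV_1=A\sgoth\oplus\bigoplus_iA\tau_i$ is $M$-stable. So an invariant element of $\cV_1$ has the form $\nu_0+u\tau$. Here $\nu_0=\sum_jg_j\alpha_j$ is invariant, $\alpha_j\in\sgoth$, $u\in J$, and $\tau$ is a constant linear combination of the $\tau_i$. We have
$$\partial(u\tau)=\tau(u)+\kappa(\tau)u=0 .$$
The function $\partial\nu_0=\sum_j\alpha_j(g_j)$ is $S$-invariant and lies in the sum of the nontrivial isotypic components of $A$, so it is zero. Thus $\cH_0\simeq J$.

If $\kappa=0$, then $J=\C$ and $\epsilon(X,\omega)=0$. If $\kappa\neq0$, then $1$ is a divergence and $1\notin J$, so $\epsilon(X,\omega)=\dim J$. This proves the second statement.

By \eqref{bracket} the natural maps $A\otimes\Lambda^j\sgoth\to\cV_j$, $j\leq2$, carry the boundary operator of Lie algebra homology to $\pm\partial$. Whitehead's lemma says that $H_1(\sgoth,A)=0$, so $\nu_0$ is exact. Hence $\cH_1$ is spanned by the fields $u\tau$. If $\kappa(\tau)=0$, then $\tau(u)=0$ and $u\tau$ is complete. Therefore $\cH_1/\cH_1^c$ has dimension at most one, and it vanishes when $\kappa=0$ or $J=0$.
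\end{proof}

\section{Main Theorem}\label{mainsec}

\begin{theorem}\label{main}
Let $X$ be an affine homogeneous space of a connected linear algebraic group $G$, and suppose that $X$ is not isomorphic to a torus. Let $\omega$ be any algebraic volume form or multi-volume form on $X$. Then $\LieAO(X)$ contains all exact fields, and
$$\dim\AVF_\omega(X)/\LieAO(X)\leq\epsilon(X,\omega)\leq1 .$$
The equality $\epsilon(X,\omega)=1$ holds if and only if a maximal reductive subgroup $M$ of $G$ is transitive on $X$ and $u\omega$ is $M$-invariant for a nonconstant $u\in\C[X]$. In all other cases $X$ has AVDP with respect to $\omega$.
\end{theorem}

\begin{proof}
The first statement is Proposition \ref{allexact}. It implies that the space $\AVF_\omega(X)/\LieAO(X)$ is a quotient of $\cH_1/\cH_1^c$. The rest follows from Propositions \ref{B1} and \ref{B2}.
\end{proof}

\begin{corollary}\label{cor}
Let $X$ be as in Theorem \ref{main}. Then $X$ has AVDP with respect to every algebraic volume form whose class spans $H^n(X,\C)$. In particular, if $H^n(X,\C)=0$, then $X$ has AVDP with respect to all algebraic volume forms.
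\end{corollary}

\begin{example}
(1) Let $X=\C^n\setminus\{q=0\}$, where $q$ is a nondegenerate quadratic form and $n\geq3$ is odd. The group $SO_n\times\C^*$ is transitive on $X$, and its invariant form $q^{-n/2}\dd x_1\wedge\dots\wedge\dd x_n$ is two-valued. Hence $\cH_0=0$ for each of the volume forms $q^j\dd x_1\wedge\dots\wedge\dd x_n$, $j\in\Z$, and AVDP holds for all of them.

None of these forms is invariant under a transitive linear algebraic group. Indeed, Proposition \ref{B1}, applied to the two-valued form, shows that a maximal reductive subgroup of such a group is transitive. An invariant form would then have $\cH_0\neq0$ by Proposition \ref{B2}. The same discussion applies to the space $GL_{2l}/O_{2l}$ of nondegenerate symmetric matrices of even size.

(2) For $GL_l$, $l\geq2$, with the Lebesgue form one has $\epsilon=1$. Here $\LieAO(X)$ contains all exact fields and has codimension at most one.
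\end{example}

\section{Open subsets of the quadric $SL_2/\C^*$}\label{quadric}

\begin{notation}\label{not3}
Identify $Q=SL_2/\C^*$ with the complement of the diagonal $\Delta$ in $\PP^1_x\times\PP^1_y$. Its invariant volume form is $\omega_Q=(x-y)^{-2}\dd x\wedge\dd y$. On the sphere $\Sigma=\{y=-1/\bar x\}$ this form equals $(1+|x|^2)^{-2}\dd x\wedge\dd\bar x$, so for $g\in\C[Q]$ we can put
$$I(g)=\int_\Sigma g\,\omega_Q\Big/\int_\Sigma\omega_Q .$$

A {\em model} is a smooth projective surface with function field $\C(Q)$. Let $Y$ be a model that dominates $\PP^1\times\PP^1$. An irreducible curve in $Y$ is {\em interior} if it is the proper transform of a curve in $Q$. After a small deformation $\Sigma$ lifts to $Y$. Its class $\sigma\in H_2(Y,\Z)={\rm Pic}\,Y$ is the pull-back of a class of bidegree $\pm(1,-1)$. The sign will not matter. We use three elementary facts.

(i) One has $\sigma^2=-2$ and $K_Y\cdot\sigma=0$. Also $\sigma\cdot D=0$ for every irreducible curve $D$ that is not interior.

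(ii) If $P\subset Y$ is a curve lying over $\Delta$, then $H_2(Y\setminus P)\to H_2(Y)$ is injective. Indeed, $P$ is a forest of smooth rational curves, so $H_3(Y,Y\setminus P)\simeq H^1(P)=0$.

(iii) Let $Y$ be obtained from some model by a sequence of blow-ups, and let $q$ be one of their centers. Let $E$ and $e$ be the proper and the total transforms in $Y$ of the exceptional curve over $q$. We call $e$ an {\em exceptional class}. Then $e\cdot E=-1$. For every other irreducible curve $D\subset Y$, the number $e\cdot D$ is the multiplicity at $q$ of the image of $D$ (zero if this image is a point).
\end{notation}

\begin{lemma}\label{lattice}
Let $Q\to B$ be a birational morphism to a normal affine surface. Let $\bar B$ be a resolution of a projective closure of $B$ which is minimal over $B$, and let $Y$ dominate both $\bar B$ and $\PP^1\times\PP^1$. Then either $\sigma$ is a pull-back from $\bar B$, or $\sigma=e-e'$ for two exceptional classes of the morphism $\rho:Y\to\bar B$.
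\end{lemma}

\begin{proof}
Write $\sigma=\rho^*\sigma'+\sum_jk_je_j$, where the $e_j$ are the exceptional classes. Then $\sigma'^2=-2+\sum_jk_j^2$. Let $H$ be the pull-back to $\bar B$ of the hyperplane at infinity. It is nef and $H^2>0$. No curve of $Y$ lying over the support of $H$ is interior. So by (i) the class $\sigma'$ is orthogonal to every component of $H$. By the Hodge index theorem either $\sigma'^2<0$ or $\sigma'=0$. In the latter case $\sum k_j^2=2$, and $K_Y\cdot\sigma=0$ gives $\sigma=e-e'$.

It remains to exclude the case $\sum k_j^2=1$. Changing the sign of $\sigma$ if necessary, we then have $\rho^*\sigma'=\sigma+e$ for an exceptional class $e$, and $\sigma'^2=K_{\bar B}\cdot\sigma'=-1$. The class $K_Y-\sigma-e$ is not effective, since its intersection with the nef pull-back of $\Delta$ is at most $-4$. By the Riemann--Roch theorem $\sigma+e$ is effective, and hence so is $\sigma'$.

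Since $\sigma'\cdot H=0$, we can write $\sigma'=D_1+D_2$ with $D_1,D_2$ effective, where $D_1$ is contracted to points of $B$ and $D_2$ to points at infinity. Then $D_2^2=\sigma'\cdot D_2=0$ and $D_2\cdot H=0$, so $D_2=0$. Therefore $K_{\bar B}\cdot D_1=-1$. This contradicts the minimality of the resolution over $B$.
\end{proof}

\begin{proposition}\label{countable}
Let $U$ be a smooth irreducible affine surface, let $b,f\in\C[U]$, and let $j_\lambda:U\to Q$, $\lambda\in\Lambda$, be open embeddings. Suppose that

{\rm (a)} $b\circ j_\lambda^{-1}$ and $f\circ j_\lambda^{-1}$ extend to regular functions $b_\lambda$ and $f_\lambda$ on $Q$, and $j_\lambda(U)=\{b_\lambda\neq0\}$;

{\rm (b)} there is a countable set, independent of $\lambda$, which contains the value of $f_\lambda$ on every irreducible component of $\{b_\lambda=0\}$ where $f_\lambda$ is constant.

Then the set of numbers $I(f_\lambda)$ is at most countable.
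\end{proposition}

\begin{proof}
Assume that $\Lambda$ is uncountable and that the numbers $I(f_\lambda)$ are pairwise distinct. We shall repeatedly replace $\Lambda$ by an uncountable subset. All function fields are identified with $\C(U)$ by means of the $j_\lambda$, and $\sigma_\lambda$ denotes the class $\sigma$ attached to $j_\lambda$.

{\em Step 1. A common target.} The group $\C[U]^*/\C^*$ is countable. So we can suppose that all forms $j_\lambda^*\omega_Q$ are constant multiples of one form $\beta$. Let $g_1,\dots,g_r$ generate $\C[U]$. We can also suppose that for a fixed $p$ the functions $b^pg_i$ extend regularly to $Q$ for all $\lambda$. Let $B$ be the normalization of ${\rm Spec}\,\C[b,f,b^pg_1,\dots,b^pg_r]$. Each $\lambda$ gives a morphism $Q\to B$ which is an isomorphism over $\{b\neq0\}=U$. Fix $\bar B$ as in Lemma \ref{lattice}.

{\em Step 2. For a fixed model $W$, only countably many $\sigma_\lambda$ are pull-backs of classes on $W$.} Let $D\subset W$ be the union of the polar curves of $\beta$ and $f\beta$, and let $\sigma_\lambda$ be the pull-back of $\sigma'\in H_2(W)$. The proper transforms of the components of $D$ are not interior. So by (i) the class $\sigma'$ is orthogonal to each component of $D$, and it is represented by a cycle in $W\setminus D$. By (ii) a lift of this cycle is homologous to $\Sigma$ in the complement of the poles of $\beta$ and $f\beta$. Thus $I(f_\lambda)$ is the ratio of the periods of $f\beta$ and $\beta$ over an element of the countable group $H_2(W\setminus D,\Z)$.

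{\em Step 3. A moving center.} By Step 2 and Lemma \ref{lattice} we can suppose that $\sigma_\lambda=e_\lambda-e_\lambda'$ for all $\lambda$. Let $E_\lambda$ and $E_\lambda'$ be the corresponding irreducible curves. By (iii) one has $\sigma_\lambda\cdot E_\lambda<0<\sigma_\lambda\cdot E_\lambda'$, so both curves are interior.

Each of these curves is determined by a finite chain of infinitely near points over $\bar B$. The two chains together determine a model from which $\sigma_\lambda$ is pulled back. By Step 2 uncountably many chains occur, and after a change of sign we can suppose that this happens for the curves $E'_\lambda$. Consider the first position in their chains at which uncountably many points appear. We obtain a fixed model $W$ over $\bar B$ on which, for uncountably many $\lambda$, the centers of the $E_\lambda'$ are pairwise distinct points $a_\lambda$.

The interior curve $E'_\lambda$ is contracted in $B$, so it is a component of $\{b_\lambda=0\}$. Hence $a_\lambda$ lies over $\{b=0\}\subset B$, and by (b) the values $f(a_\lambda)$ form a countable set. We can suppose that all $a_\lambda$ lie on one irreducible curve $C\subset W$. Then $f$ is equal to a constant $c$ on $C$. Finally, we can suppose that no $a_\lambda$ lies on a component of the divisor $(\beta)$ other than $C$.

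{\em Step 4. One has $I(f_\lambda)=c$ for all remaining $\lambda$.} This will be the required contradiction. We omit the index $\lambda$. Let $q$ and $q'$ be the points whose blow-ups create $E$ and $E'$, and let $a=q_0,q_1,\dots,q_l=q'$ be the successive centers of $E'$, starting from $W$.

The order of $\beta$ along the interior curve $E'$ is zero. Hence $\beta$ is not regular at any $q_i$, since otherwise it would vanish on every curve over $q_i$. Near $q_0$ the divisor $-(\beta)$ is therefore a positive multiple of $C$. If $-(\beta)$ is effective near $q_i$ with multiplicity $\mu_i\geq1$ there, then $\beta$ has order $1-\mu_i\leq0$ along the next exceptional curve. By induction $-(\beta)$ is effective near each $q_i$, and $\mu_l=1$. So near $q'$ one has $(\beta)=-C'$ for a curve $C'$ that is smooth at $q'$. This curve is either the proper transform of $C$ or lies over $a$. In both cases $f=c$ on $C'$.

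No component $D$ of the divisor of $\beta$ on $Y$ is interior, so $e\cdot D=e'\cdot D$ by (i). According to (iii), the image of each such $D$ has the same multiplicity at $q$ as at $q'$. Thus near $q$ too the divisor $(\beta)$ consists of a simple pole along the transform of $C'$. Both $q$ and $q'$ lie over $B$, where $f$ is regular. Hence the form $(f-c)\beta$ is regular at $q$ and $q'$, and so it is regular near the supports of $e$ and $e'$.

The poles of this form on $Y$ lie over $\Delta$. By (ii) the cycle $\Sigma$ is homologous to $e-e'$ in their complement. A holomorphic $2$-form has zero integral over a complex curve, so $\int_\Sigma(f-c)\beta=0$.
\end{proof}

\section{The threefold $(SL_2/\C^*)\times\C^*$}\label{sharp}

\begin{notation}\label{not4}
Let $X=Q\times\C_z^*$. Up to a constant factor the non-invariant volume forms on $X$ are
$$\omega=z^m\,\omega_Q\wedge\frac{\dd z}{z},\qquad m\in\Z\setminus\{0\}.$$
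For $g\in A$ let $g_z\in\C[Q]$ be its restriction to $Q\times\{z\}$. For $\xi\in\AVF_\omega(X)$ put $f=\xi(z)/z$. The closed form $\iota_\xi\omega$ restricts to $z^mf_z\,\omega_Q$ on $Q\times\{z\}$. Hence its normalized period
$$\Phi(\xi)=z^mI(f_z)$$
does not depend on $z$. In particular, $\Phi(\xi)=0$ as soon as $I(f_z)$ takes only countably many values.

Until Theorem \ref{threefold} we fix $\xi\in\IVF_\omega(X)$. Let $R_0\subset A$ be the algebra generated by $f,\xi(f),\xi^2(f),\dots$, and let $d$ be its transcendence degree.
\end{notation}

\begin{lemma}\label{growth}
Let $\gamma:\C\to X$ be a trajectory of $\xi$ with $f(\gamma(0))\neq0$. Then $z\circ\gamma$ is transcendental over the ring $\{a\circ\gamma\mid a\in R_0\}$. In particular, $z$ is transcendental over $R_0$ and $d\leq2$.
\end{lemma}

\begin{proof}
One has $z\circ\gamma=e^g$, where $g$ is entire and $g'=f\circ\gamma\not\equiv0$. Each $a\circ\gamma$ is a polynomial in $g',g'',\dots$. By the lemma on the logarithmic derivative \cite{Ha}, the Nevanlinna characteristic of $a\circ\gamma$ is $o(T(r,e^g))$ outside a set of finite measure. A nontrivial algebraic equation for $e^g$ with such coefficients would give the same estimate for $T(r,e^g)$, which is absurd. The last statement follows by taking $\gamma(0)$ general; it is obvious when $f=0$.
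\end{proof}

We also use Zariski's theorem \cite{Z}: if a subfield $F\supset\C$ of $\C(X)$ has transcendence degree at most two, then the algebra $F\cap A$ is finitely generated.

\begin{lemma}\label{d2}
If $d=2$, then $\Phi(\xi)=0$.
\end{lemma}

\begin{proof}
The algebra $R=A\cap{\rm Frac}\,R_0$ is finitely generated and $\xi$-stable. Let $p:X\to B={\rm Spec}\,R$ be the natural morphism. By Lemma \ref{growth} the morphism $\Psi=(p,z):X\to B\times\C^*$ is dominant. Let $l$ be its degree.

Along the trajectories of $\xi$, the generators of $R$ and the function $z$ satisfy an autonomous polynomial system of differential equations. For every trajectory $\gamma$ and every $c\in\C^*$, the curve $y(t)=(p(\gamma(t)),c\,z(\gamma(t)))$ solves this system. By uniqueness of solutions, the flow of $\xi$ maps $\Psi^{-1}(y(0))$ bijectively onto $\Psi^{-1}(y(t))$.

Choose a nonzero polynomial in $R_0[z]$ that vanishes at all points of $B\times\C^*$ which do not have exactly $l$ preimages. Let $a$ be its leading coefficient. Choose a nonzero $b\in afR$ such that $B^0=\{b\neq0\}\subset B$ is smooth and contained in $p(X)$. Then every point of $B^0\times\C^*$ has exactly $l$ preimages. Indeed, otherwise the polynomial would vanish on the whole curve $y(t)$ through such a point, contrary to Lemma \ref{growth}. By Zariski's Main Theorem, $\Psi$ is finite and \'etale over $B^0\times\C^*$.

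After the substitution $z=s^{l!}$ this covering has trivial monodromy along the factor $\C^*_s$. So it is isomorphic to $U\times\C^*_s$, where $U\to B^0$ is its restriction to $s=1$. We get open embeddings $j_s:U\to Q$ that satisfy condition (a) of Proposition \ref{countable} for $b$ and $f$.

Let us check (b). Let $D$ be a component of $\{b_z=0\}\subset Q\times\{z\}$ on which $f$ is constant. If $p(D)$ is a curve, then it is dense in one of the finitely many components of $B\setminus B^0$. Otherwise $D$ lies in the proper closed subset of $X$ formed by the points that are not isolated in their fibers of $\Psi$. Each irreducible component $X'$ of this subset is invariant under the flow, and $\dim\Psi(X')\leq1$. If $f|_{X'}$ were nonconstant, then $z|_{X'}$ would be algebraic over $\C[f|_{X'}]$. This contradicts Lemma \ref{growth} at a general point of $X'$. So only finitely many values $f|_D$ occur.

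By Proposition \ref{countable} the function $I(f_z)$ takes countably many values, and $\Phi(\xi)=0$.
\end{proof}

\begin{lemma}\label{d1}
If $d\leq1$, then $\Phi(\xi)=0$.
\end{lemma}

\begin{proof}
For $d=0$ the function $f$ is constant and so is $I(f_z)$. Let $d=1$, and let $R$ be the algebraic closure of $R_0$ in $A$. It is $\xi$-stable, and ${\rm Spec}\,R$ is a smooth affine rational curve. The invertible elements of $A$ are monomials in $z$, so by Lemma \ref{growth} those of $R$ are constant. Hence $R=\C[h]$. Since $h$ is entire along the trajectories, $\xi(h)$ is a polynomial in $h$ of degree at most one.

{\em Case of $\xi(h)\neq0$.} Then $f=c+\xi(g)$ for some $c\in\C$ and $g\in R$. Both $\omega$ and $\xi(g)\omega=\dd(g\,\iota_\xi\omega)$ are exact. So the integral of $f\omega$ over $\Sigma\times\{|z|=1\}$ vanishes. This integral is a nonzero multiple of $\Phi(\xi)$.

{\em Case of $\xi(h)=0$.} By Lemma \ref{growth} there is $z_0$ for which $h_{z_0}$ is nonconstant. Choose a nonzero polynomial $v$ such that $f$ divides $b=v(h)$ in $R$, and such that over $V=\{v\neq0\}\subset\C$ the map $h_{z_0}$ is smooth and topologically locally trivial. On $\{b\neq0\}$ the field $\xi/f$ is complete. Its flow preserves $h$ and multiplies $z$ by $e^t$. Hence the surfaces $U_z=h_z^{-1}(V)\subset Q$ are all biholomorphic over $V$.

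It suffices to show that they form at most countably many isomorphism classes of algebraic varieties over $V$. Indeed, Proposition \ref{countable} then applies to each class, because $f$ takes finitely many values on $\{b=0\}$. Note that all components of all fibers of $U_z\to V$ have the same topological type, since $U_z$ is connected.

Suppose that these components are different from $\C$ and $\C^*$, so that their Euler characteristic is negative. Biholomorphisms between such curves are algebraic and finite in number. Over a dense open subset of $V$, the isomorphisms between the fibers of $U_{z_0}$ and $U_z$ are therefore parametrized by an algebraic curve. So the graph of a biholomorphism $U_{z_0}\to U_z$ over $V$ is contained in an algebraic surface, and the biholomorphism is algebraic.

Suppose now that the components are isomorphic to $\C$ or to $\C^*$. Factor $h_z$ as $U_z\to V_z\to V$, where the first map has connected fibers and the second one is a finite \'etale covering. Complete $U_z\to V_z$ to a $\PP^1$-fibration on a smooth surface. In each of its fibers the component that meets $U_z$ has multiplicity one, so the other components can be contracted. Thus $U_z$ is the complement of a curve $D$ in a $\PP^1$-bundle $\rho$ over $V_z$. The curve $D$ meets all fibers in the same number of points, so it is \'etale over $V_z$, of degree one or two.

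In degree one $U_z\simeq V_z\times\C$. In degree two, note that the components of $D$ are not proper transforms of curves in $Q$. They come from $\Delta$ or from exceptional curves over $\PP^1\times\PP^1$, so they are rational. As $D$ is smooth and affine, $\mathcal O(1)|_D$ is trivial. Restriction to $D$ now identifies $\rho_*\mathcal O(1)$ with $\rho_*\mathcal O_D$. So the bundle and the embedding of $D$ into it are determined by the covering $D\to V_z$. There are only countably many towers $D\to V_z\to V$ of finite \'etale coverings, and we are done.
\end{proof}

\begin{theorem}\label{threefold}
Let $\omega$ be a non-invariant algebraic volume form on $X=(SL_2/\C^*)\times\C^*$. Then $\LieAO(X)$ is the space of exact fields, and its codimension in $\AVF_\omega(X)$ is one. In particular, $X$ does not have AVDP with respect to $\omega$.
\end{theorem}

\begin{proof}
The sphere $\Sigma$ generates $H_2(X,\Z)$, so $\Ker\Phi$ is the space of exact fields. It contains $\IVF_\omega(X)$ by Lemmas \ref{growth}--\ref{d1}, and it contains all brackets by \eqref{bracket}. Thus $\LieAO(X)\subset\Ker\Phi$, and Theorem \ref{main} gives the opposite inclusion. Finally, the field $z^{1-m}\partial/\partial z$ is divergence-free and $\Phi$ takes the value $1$ on it.
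\end{proof}

\begin{corollary}\label{classification}
Let $X$ be an affine homogeneous space of a connected linear algebraic group, and let $\omega$ be an algebraic volume form on $X$. Suppose that $n\leq3$ or that $X$ is a torus. Then $X$ has AVDP with respect to $\omega$ if and only if $[\omega]$ spans $H^n(X,\C)$.
\end{corollary}

\begin{proof}
On a torus $\omega=z^a\omega_0$, where $\omega_0$ is invariant, and $[\omega]$ spans $H^n(X,\C)$ exactly when $a=0$. In that case AVDP holds by \cite{V1} (see also \cite[Section 4]{KK2}). Let $a_i\neq0$ for some $i$. By \cite{A2} every field in $\IVF_\omega(X)$ preserves $\omega_0$, and hence annihilates $z^a$. The divergence-free field $z^{-a}z_i\,\partial/\partial z_i$ does not annihilate $z^a$, so AVDP fails.

Let $X$ be different from a torus. By Corollary \ref{cor} we only have to disprove AVDP when $\epsilon(X,\omega)=1$. By Theorem \ref{main} we can then take $G=M$, and $u\omega$ is invariant for a nonconstant $u$. This function is $S$-invariant, so $\dim T\geq1$. The fibers of $X\to T$ are affine $S$-orbits of positive dimension, hence of dimension at least two. Therefore $n=3$, $T\simeq\C^*$, and the fibers are surfaces.

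A two-dimensional affine orbit of a semi-simple group is equivariantly covered by $Q$ (see \cite[Section 6]{KK2}). Together with the $\C^*$-action generated by $\tau_1$, this gives an equivariant finite \'etale covering $Q\times\C^*\to X$. Up to constant factors, $u$ lifts to $z^{-m}$ with $m\neq0$, the form $\omega$ lifts to the form from Notation \ref{not4}, and $u\tau_1\in\AVF_\omega(X)$ lifts to $z^{1-m}\partial/\partial z$. Complete fields lift to complete fields, so $u\tau_1\notin\LieAO(X)$ by Theorem \ref{threefold}.
\end{proof}

\begin{remark}
We do not know whether Corollary \ref{classification} holds in all dimensions. The undecided pairs are the non-toric ones with $n\geq4$ and $\epsilon(X,\omega)=1$, such as $GL_2$ with the Lebesgue form. For each of them Theorem \ref{main} reduces AVDP to the existence of a single complete field outside a known hyperplane in $\AVF_\omega(X)$.
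\end{remark}

\end{document}
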